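\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\O}{\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title{Explicit bases and normalisers of maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite simple group of Lie type and let $N$ be the normaliser in $G$ of a rational maximal torus of the ambient algebraic group. Burness and Thomas determined the base size of $G$ on $G/N$, using fixed point ratios and extensive machine computation. We give a shorter proof that needs no computer. For the classical groups we construct bases by linear algebra, mostly from products of Eichler transformations. For the exceptional groups a short count suffices.
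\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\bar G$ be a simple algebraic group of adjoint type in characteristic $p$, and let $F$ be a Steinberg endomorphism for which $G=O^{p'}(\bar G^F)$ is simple. Given an $F$-stable maximal torus $\bar T$, put $N=N_G(\bar T)$. Vdovin conjectured \cite[Problem 17.42]{Kou} that some conjugate of $N$ meets $N$ in a $p$-group, provided $G\not\cong{\rm L}_3(2)$. Burness and Thomas \cite{BT} settled this problem by computing the \emph{base size} $b(G,N)$, which is the least number of conjugates of $N$ with trivial intersection. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[Burness--Thomas]\label{t:main}
We have $b(G,N)=2$ unless $(G,N)$ is isomorphic to a pair in Table \ref{tab:main}, in which case $b(G,N)$ is as stated there.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{llc@{\qquad\quad}llc}\hline
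G & N & b(G,N) & G & N & b(G,N)\\ \hline
{\rm L}_2(q),\ q\geqs4\mbox{ even} & D_{2(q+1)} & 3 & {\rm U}_5(2) & 3^4{:}S_5 & 3\\
{\rm L}_3(2) & 7{:}3 & 3 & {\rm U}_6(2) & 3^4{:}S_6 & 3\\
{\rm U}_3(3) & 4^2{:}S_3 & 3 & {\rm Sp}_6(2) & 3^3{:}(S_2\wr S_3) & 3\\
{\rm U}_4(2) & 3^3{:}S_4 & 4 & \O_8^+(2) & 3^4{:}(2^3{:}S_4) & 3\\ \hline
\end{array}
\]
\caption{The exceptions in Theorem \ref{t:main}}\label{tab:main}
\end{table}

\begin{remk}
The groups ${\rm Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ enter the theorem as ${\rm L}_2(9)$, ${\rm U}_3(3)$ and ${\rm L}_2(8)$. The Tits group ${}^2F_4(2)'$ is not of the form $O^{p'}(\bar G^F)$, but it is treated in \cite{BT} and we include it too.
\end{remk}

Several cases were known before \cite{BT}. When $N$ is a maximal subgroup, there are results in \cite{B07,B21,BTep}, and the work of Burness, Guralnick and Saxl \cite{BGS} on algebraic groups covers sufficiently large fields. The proof in \cite{BT} uses the probabilistic method of Liebeck and Shalev \cite{LSh}. It estimates fixed point ratios for each type of prime order element in each family of classical groups. It also relies on those earlier theorems for maximal subgroups, and on {\sc Magma} for several dozen small groups and for many auxiliary bounds. We know of no other proof.

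For a classical group we view $N$ as the stabiliser of a frame in the natural module, and we construct a second frame directly. The frame splits the module into blocks. We join one block to all the others by Eichler transformations, arranged so that their product has a triangular zero pattern. Any common symmetry of the two frames then fixes every block and commutes with every factor, and this forces it to be scalar (Proposition \ref{p:star}). The argument treats all classical types together and works over every field. Very small blocks need two further inductions, one for unitary groups and one for orthogonal groups, each adding one dimension at a time. The exceptions in Table \ref{tab:main} other than ${\rm L}_3(2)$ lie just below the starting points of these constructions.

Explicit matrices have been used for related problems by James \cite{James}, for stabilisers of direct sum decompositions, and by Baykalov \cite{Bay}, for soluble linear groups. For the exceptional groups we keep the strategy of \cite{BT}, including the separate treatment of the smallest classes. What replaces the computer there is Lemma \ref{l:exc}, which bounds the dimension of a class in terms of the image of an element in the Weyl group.

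We use no result of \cite{BT} and no earlier theorem on base sizes. We quote standard facts on classical groups, maximal tori and Weyl groups, together with the bounds on class sizes in exceptional groups that are stated in Section \ref{s:excep}.

\medskip
\noindent\textbf{Notation.} Simple groups are named as in \cite{KL}. Linear maps act on the left, a \emph{point} is a $1$-dimensional subspace, and $r_v$ is the orthogonal reflection in a nonsingular vector $v$. Since $N\ne1$, we have $b(G,N)=2$ as soon as $N\cap N^g=1$ for some $g\in G$. This is impossible if $|N|^2>|G|$.

\section{Preliminaries}\label{s:prel}

\subsection{Probabilistic methods}

Let $\cQ$ be the proportion of $g\in G$ with $N\cap N^g\ne1$. The following bound comes from \cite{LSh}. We need it only for the exceptional groups and for one torus in ${\rm L}_3^\e(q)$.

\begin{lem}\label{l:prob}
Divide the classes of prime order elements that meet $N$ into families. Suppose that the classes in the $i$-th family have size at least $b_i$, and together contain at most $a_i$ elements of $N$. Then $\cQ\leqs\sum_i a_i^2/b_i$, and a term may be halved if its family consists of elements of odd order.
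\end{lem}

\begin{proof}
An element $x$ lies in a random conjugate of $N$ with probability $|x^G\cap N|/|x^G|$. Sum this over $x\in N$ of prime order, noting that a subgroup of odd prime order is counted at least twice.
\end{proof}

\subsection{Maximal tori}\label{ss:tori}

Let $V$ be an $n$-dimensional space over a field $K$. There are four cases. In case L there is no form, in case U there is a hermitian form, in case S a symplectic form with $q$ odd, and in case O a quadratic form $Q$. We take $K=\F_{q^2}$ in case U and $K=\F_q$ otherwise. The forms are nondegenerate, except that in case O with $n$ odd and $q$ even the polar form has a nonsingular point as its radical.

Let $I(V)$ be the isometry group and let $\O(V)$ be the subgroup ${\rm SL}$, ${\rm SU}$, ${\rm Sp}$ or $\O$. In case O with $q$ even, this means the kernel of the Dickson invariant if $n$ is even, and $I(V)$ if $n$ is odd. We will use triality and the isomorphisms
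\[
{\rm L}_2(q)\cong\O_3(q),\quad {\rm PSp}_4(q)\cong\O_5(q),\quad {\rm L}_4^\e(q)\cong{\rm P\O}_6^\e(q),\quad {\rm Sp}_{2m}(2^f)\cong\O_{2m+1}(2^f).
\]
These come from isogenies of algebraic groups, so they match up the subgroups $N$.

A vector $v$ determines the functional $v^*=(\,\cdot\,,v)$. In case L we adopt the convention that a nonzero vector $v$ comes with a chosen nonzero functional $v^*$. There, $v$ is \emph{singular} if $v^*(v)=0$, and to \emph{fix} $v$ means to fix both $v$ and $v^*$. Perpendicular sums are then just direct sums, and if $v$ lies in one summand then $v^*$ vanishes on the others.

An $F$-stable maximal torus has $n$ distinct weight spaces on $V\otimes\bar K$. We call the set $\cF$ of these lines its \emph{frame}, so that $N$ is the stabiliser of $\cF$ in $G$. Let $M$ be the stabiliser of $\cF$ in $I(V)$, and let
\[
M(g)=M\cap gMg^{-1}
\]
be the joint stabiliser of $\cF$ and $g\cF$. We seek $g\in\O(V)$ such that $M(g)\cap\O(V)$ consists of scalars.

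We recall the standard description of these tori (see \cite{BuG,SS}). The minimal perpendicular summands of $V$ that are spanned over $\bar K$ by members of $\cF$ are the \emph{blocks}. Their sum is $V$, and $M$ permutes them. If $X$ is a sum of blocks, we write $M_X$ and $M_X(h)$ for the corresponding subgroups of $I(X)$. In case O with $n$ odd, one block is the zero weight space. Every other block $X$ is a free module of rank one over an algebra $A$ containing a field $A_0=\F_{q^d}$, as follows.
\[
\begin{array}{lll}\hline
\mbox{Case} & A & \dim X\\ \hline
{\rm L} & A_0 & d\\
{\rm U} & A_0\otimes_{\F_q}K & d\\
{\rm S},\ {\rm O} & A_0\times A_0\ (\mbox{type }d^+)\ \mbox{ or }\ \F_{q^{2d}}\ (\mbox{type }d^-) & 2d\\ \hline
\end{array}
\]
Let $\kappa:v\mapsto\bar v$ generate ${\rm Aut}(A/A_0)$, and let $\Gamma$ be the group of $K$-automorphisms of $A$ commuting with $\kappa$. It permutes the weight spaces of $X$ regularly, and it is cyclic except in type $d^+$, where it is $C_d\times C_2$.

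Choose a generator $x$ of the module $X$, and identify $X$ with $A$ so that $x=1$. Then $M_X$ consists of the isometries $v\mapsto\lambda\sigma(v)$ with $\lambda\in A^\times$ and $\sigma\in\Gamma$; in particular it is soluble. The form is $\Tr_{A/K}(av\bar w)$ in cases U and S, and $\Tr_{A_0/K}(av\bar v)$ in case O. Here $a$ is a unit with $\bar a=-a$ in case S, and $a\in A_0$ otherwise. The norm $A^\times\to A_0^\times$ is onto, so every such $a$ arises for some $x$. In case L we take $x^*(v)=\Tr_{A/K}(av)$ with $a\ne 0$. In every case,
\begin{equation}\label{e:stab}
\mbox{the stabiliser of $x$ in $M_X$ is }\ \Gamma_a=\{\sigma\in\Gamma:\sigma(a)=a\}.
\end{equation}
Outside case S, the vector $x$ is singular if and only if $\Tr_{A_0/\F_q}(a)=0$.

Call a block \emph{deficient} if $q=2$ and either it has dimension $2$ in case L, or it has type $2^+$ in case O.

\begin{lem}\label{l:block}
Let $X$ be a block, with $\dim X\geqs4$ in case {\rm O}.
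\begin{itemize}
\item[(i)] For some $h\in\O(X)$, a nonzero vector $x\in X$ has trivial stabiliser in $M_X(h)$. We can take $h=1$ in case {\rm S}, and $x$ nonsingular otherwise.
\item[(ii)] Suppose that $\dim X\geqs2$ and $X$ is not deficient. For some $h\in\O(X)$, a nonzero singular vector $y\in X$ has trivial stabiliser in $M_X(h)$. In case {\rm S} we can arrange that the stabiliser of $\la y\ra$ is $\{\pm1\}$, and also that $h\notin M_X$ if $\dim X\geqs4$.
\item[(iii)] If $d\geqs3$, there is a singular generator $y$ whose stabiliser in $M_X$ is $\la\kappa\ra$ in case {\rm O} and trivial otherwise.
\end{itemize}
\end{lem}

\begin{proof}
Let $C$ be the intersection of all the $M_X(h)$ with $h\in\O(X)$. It is soluble and normalised by $\O(X)$. If $\O(X)$ is quasisimple, then $C$ centralises it and so consists of scalars.

In case O, the group $\O(X)$ is quasisimple unless $X$ has type $2^+$. In that type, $X=U_1\otimes U_2$ and $\O(X)={\rm SL}(U_1)\circ{\rm SL}(U_2)$ with $\dim U_i=2$. The frame is given by two rational points of $U_1$ and two conjugate non-rational points of $U_2$. So $M_X$ does not swap the factors, and $C$ fixes every pair of rational points of $U_1$. Hence $C$ is a soluble normal subgroup of $1\otimes{\rm SL}(U_2)$. It follows that, for every block in case O, no involution of $C$ fixes a nonsingular vector, and none fixes a nonzero vector unless $X$ is deficient.

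\smallskip
\noindent\emph{Cases {\rm L}, {\rm U} and {\rm O}.} If the stabiliser of a vector in $M_X$ is a cyclic $2$-group whose involution is not in $C$, then its stabiliser in some $M_X(h)$ is trivial. Let $b$ generate a normal basis of $A_0$ over $\F_q$, and apply \eqref{e:stab}. Taking $a=b$ gives a nonsingular vector whose stabiliser is $\la\kappa\ra$ in case O and trivial otherwise. This proves (i).

For $d\geqs2$ take $a=b-b^q$. This has trace zero, and it generates $A_0$ unless $d=2$ and $q$ is even. This proves (iii), and also (ii) when $d\geqs3$. Now let $d=2$. If $A$ is a field, then $\Gamma$ is a cyclic $2$-group, and either $\Gamma_a=1$ or $\O(X)$ is quasisimple. If $A$ is not a field, take $y=(1,0)$ instead. Its stabiliser is trivial in case U and has order $2$ in case O. So (ii) holds.

\smallskip
\noindent\emph{Case {\rm S}.} Choose $b\in A$ whose $\Gamma$-conjugates form a basis of $A$, taking $b\in A_0\times0$ in type $d^+$. Then $a=b-\bar b$ is a unit, and $\sigma(a)\in Ka$ only for $\sigma\in\la\kappa\ra$. As $\bar a=-a$, we have $\Gamma_a=1$, which gives (i) and (iii). An element of $M_X$ fixing the point $\la1\ra$ has the form $v\mapsto\mu\sigma(v)$, where $\mu\in K$ and $\sigma(a)=\mu^2a$. So the stabiliser of this point is $\{\pm1\}$, unless $q\equiv1\pmod4$, when it is cyclic of order $4$. In the first case any $h$ will do. In the second case $\O(X)$ is quasisimple, so some $M_X(h)$ omits the elements of order $4$.
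\end{proof}

\subsection{Linking the blocks}

Let $y$ be singular and let $x^*(y)=y^*(x)=0$. The \emph{Eichler transformation} (see \cite{Tay}) is
\[
r(y,x)=1+xy^*-\eta\,yx^*-c\,yy^*\in\O(V).
\]
Here $\eta=-1$ and $c=0$ in case S. Otherwise $\eta=1$, with $c=x^*(x)$ in case L, $c+c^q=(x,x)$ in case U, and $c=Q(x)$ in case O.

\begin{lem}\label{l:link}
Let $V=Y\perp X$ with $Y$ nondegenerate, and let $r=r(y,x)$, where $y\in Y$ is singular, $x\in X$ is nonsingular except in case {\rm S}, and both are nonzero. Suppose that $m,m'\in I(V)$ preserve $X$ and $Y$, and that $mr=rm'$. Then $m=m'$ and $mx=\mu x$ for some $\mu\in K$. In case {\rm S} we have $my=\mu^{-1}y$. Otherwise $\mu^{-1}m$ is an isometry fixing $x$ and $y$.
\end{lem}

\begin{proof}
The components $X\to X$ and $Y\to X$ of $r$ are $1$ and $xy^*$. Hence $m=m'$ on $X$, and $mx=\mu x$ and $y^*m'=\mu y^*$ for some $\mu$. In case S this gives $m'y=\mu^{-1}y$. In cases U and O the scalar $\mu$ is an isometry, because $x$ is nonsingular, and so $m'y=\mu y$. In these three cases $m'$ commutes with $r$, and thus $m=m'$.

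In case L the component $X\to Y$ gives $my=\lambda y$ and $x^*m=\lambda x^*$. Evaluating at $x$ shows that $\lambda=\mu$. So $myy^*=yy^*m'$, and the component $Y\to Y$ gives $m=m'$ on $Y$.
\end{proof}

\begin{lem}\label{l:tri}
Let $(g_{ij})$ be a lower triangular block matrix whose diagonal and subdiagonal entries are nonzero. If $\pi,\pi'$ are permutations such that $g_{\pi i,\pi'j}\ne0$ whenever $g_{ij}\ne0$, then $\pi=\pi'=1$.
\end{lem}

\begin{proof}
The diagonal gives $\pi i\geqs\pi'i$ for all $i$, so $\pi=\pi'$. The subdiagonal then shows that $\pi$ is increasing.
\end{proof}

The next result is the main construction.

\begin{prop}\label{p:star}
Let $V_0,\dots,V_k$ be the blocks, where $k\geqs1$ and $\dim V_0\geqs2$. Assume that $k\geqs2$ if $V_0$ is deficient, that $n\geqs6$ in case {\rm S}, and that every block has dimension at least $4$ in case {\rm O}. Then $M(g)$ consists of scalars for some $g\in\O(V)$.
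\end{prop}

\begin{proof}
For $i\geqs1$ choose $h_i$ and $x_i\in V_i$ by Lemma \ref{l:block}(i). Choose $h_0$ and $y_1\in V_0$ by Lemma \ref{l:block}(ii); if $V_0$ is deficient, take $h_0=1$ and any singular $y_1\ne0$. Pick a singular $y_2\in V_0$ with $y_2^*(y_1)$ and $y_1^*(y_2)$ nonzero, and set $y_{i+2}=y_i$. Put
\[
r_i=r(y_i,x_i),\qquad g=r_k\cdots r_1,\qquad h=h_0h_1\cdots h_k.
\]
We show that each $m\in M(gh)$ is scalar. Write $mg=gm'$. Then $m$ stabilises $\cF$ and $m'$ stabilises $h\cF$, so they permute the blocks, say by $\pi$ and $\pi'$. If $g_{ij}:V_j\to V_i$ are the components of $g$, then $g_{ij}$ and $g_{\pi i,\pi'j}$ have the same rank.

\smallskip
\noindent\emph{Step 1. $\pi=\pi'=1$.} From the definition of $g$, the maps $g_{ii}$ are invertible, the other components have rank at most one, and all $g_{0i}$ and $g_{i0}$ are nonzero. Moreover, for $1\leqs i<j\leqs k$,
\[
g_{ij}=0,\qquad g_{i+1,i}=-\eta\,y_{i+1}^*(y_i)\,x_{i+1}x_i^*\ne0.
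\]
Since $g_{00}$ has rank at least $2$, we have $\pi0=\pi'0=j$ for some $j$. If $j=0$, then Lemma \ref{l:tri} applies to the remaining rows and columns.

Suppose that $j\ne0$. Row $j$ and column $j$ have no zero entries, so $j=k=1$, and both $m$ and $m'$ swap the two blocks. Comparing components in $mg=gm'$ gives
\[
mx_1\in\la y_1\ra,\qquad y_1^*m'\in\la x_1^*\ra,\qquad m=g_{00}m'\mbox{ on }V_1.
\]
As $g_{00}y_1=y_1$, we get $m'x_1\in\la y_1\ra$, so $x_1$ is singular. Hence we are in case S, where $g_{00}=1$ and $h_1=1$. Now $m$ and $m'$ agree on $V_1$, and they carry its frame to the parts of $\cF$ and $h\cF$ in $V_0$. This contradicts $h_0\notin M_{V_0}$.

\smallskip
\noindent\emph{Step 2. $m$ is scalar.} Write $g=r_kg'$ and $m''=g'm'g'^{-1}$, so that $mr_k=r_km''$. Both $m$ and $m''$ preserve $V_k$ and the sum of the other blocks. By Lemma \ref{l:link}, $m=m''$, so $m$ commutes with $r_k$ and $mg'=g'm'$. Repeating this, we find that $m$ commutes with every $r_i$ and that $m=m'\in M(h)$. Let $\mu_i$ be the scalar given by Lemma \ref{l:link} for $r_i$.

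If $V_0$ is not deficient, the choice of $h_0$ and $y_1$ makes $m$ scalar on $V_0$. If $V_0$ is deficient, then $q=2$ and $m$ fixes $y_1$ and $y_2$. Here $M_{V_0}$ lies in ${\rm SL}_2(2)$ or ${\rm SL}_2(2)\times{\rm SL}_2(2)$, and $y_1,y_2$ give a basis of the natural module of each factor, so $m=1$ on $V_0$. In either case we may multiply by a scalar and assume that $m=1$ on $V_0$. Then every $\mu_i$ is $1$, so $m$ fixes every $x_i$, and $m=1$.
\end{proof}

\begin{prop}\label{p:single}
Suppose that $V$ is a single block, with $n\geqs5$. In case {\rm O}, assume that $n\geqs10$ or that $V$ has type $4^-$. Then $M(g)$ consists of scalars for some $g\in\O(V)$.
\end{prop}

\begin{proof}
Take $y$ as in Lemma \ref{l:block}(iii). In cases L, U and S, let $g=1+\alpha yy^*$ be a transvection in $\O(V)$. An isometry commuting with $g$ is a scalar multiple of one fixing $y$, so $C_M(g)$ consists of scalars.

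In case O, the map $\kappa-1$ has rank $n/2\geqs4$ and $y^\perp$ is spanned by nonsingular vectors. So we can choose a nonsingular $x\in y^\perp$ with $\kappa x-x\notin\la y\ra$. Put $g=r(y,x)$. The only singular point in the image of $g-1$ is $\la y\ra$. So if $m\in C_M(g)$, then $my=\lambda y$ and $\lambda mx\equiv x$ modulo $\la y\ra$, for some $\lambda$. Applying $Q$ gives $\lambda=\pm1$. Then $\lambda m\in\la\kappa\ra$, and $\lambda m=1$ by the choice of $x$. Again $C_M(g)$ consists of scalars.

Now let $m\in M(g)$ and $m'=g^{-1}mg$. The element $z=m^{-1}m'\in M$ is the product of $g$ and a conjugate of $g^{-1}$. So $z-1$ has rank at most $4$ in case O, and at most $2$ otherwise. On the other hand, if $z\ne1$ then $z-1$ has rank at least $n/2$, because $\Gamma$ is regular on the weight spaces and $A$ is a field or a product of two isomorphic fields. Except in type $4^-$, this forces $z=1$, so $m\in C_M(g)$.

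In type $4^-$, the group $M/\{\pm1\}$ is an extension of the torus modulo $\pm1$, which has odd order, by $\Gamma=C_8$. If $m$ has prime order modulo $\pm1$, then $m$ and $m'$ therefore have the same image in $\Gamma$. So $z$ lies in the field $A$, and again $z=1$. Then $m$ is scalar, a contradiction.
\end{proof}

\section{Linear and unitary groups}\label{s:lu}

Here $G={\rm L}_n^\e(q)$ with $n\geqs3$; the groups ${\rm L}_2(q)$ are treated in Proposition \ref{p:l2}.

We begin with the unitary frames whose blocks are all $1$-dimensional. These come from orthonormal bases $e_1,\dots,e_n$, and ${\rm SU}_n(q)$ is transitive on them. The \emph{weight} of a point $\la v\ra$, with $v=\sum v_je_j$, is the size of its support. If $v$ is nonsingular, its \emph{profile} is the tuple $(v_j^{q+1}/(v,v))_j$. The group $M$ is monomial and acts on profiles by permuting coordinates. We will twice use the following observation:
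\begin{equation}\label{e:anti}
\mbox{in characteristic $2$, an invertible antidiagonal $2\times2$ matrix fixes only one point.}
\end{equation}

\begin{lem}\label{l:unit}
In case {\rm U}, suppose that all blocks are $1$-dimensional and $n\geqs3$. Assume that $n\geqs4$ if $q=3$, and $n\geqs7$ if $q=2$. Then there is a frame $\cF'$ of the same kind such that only scalars stabilise both $\cF$ and $\cF'$.
\end{lem}

\begin{proof}
Throughout, $m$ is an isometry stabilising both frames.

\smallskip
\noindent\emph{Case 1. $q\geqs4$.} Choose $\alpha,\beta\in K^\times$ whose norms are distinct and have sum $1$. Define
\[
u_1=e_1,\qquad v_j=\alpha u_j+\beta e_{j+1},\qquad u_{j+1}=-\beta^qu_j+\alpha^qe_{j+1}.
\]
Then $v_1,\dots,v_{n-1},u_n$ is an orthonormal basis, which defines $\cF'$. The support of $v_j$ is $\{1,\dots,j+1\}$, and $u_n$ has weight $n$. So $m$ fixes $\la v_j\ra$ for $j\leqs n-2$, and hence it fixes the coordinates $3,\dots,n$. The profile of $v_1$ separates the first two coordinates, so $m$ is diagonal. The profiles of $v_{n-1}$ and $u_n$ differ in the last place, so $m$ fixes $\la u_n\ra$ and is scalar.

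\smallskip
\noindent\emph{Case 2. $q\leqs3$.} We use induction on $n$, and require in addition:
\begin{itemize}
\item[$(*)$] every point of $\cF'$ has weight at least $3$, and there are two coordinates $i,j$ such that every point of weight $3$ has exactly one of them in its support.
\end{itemize}
For $(n,q)=(4,3)$ and $(7,2)$, let $\cF'$ be given by the rows of
\[
\begin{pmatrix}
1-\iota&1&1&1\\
1&-\iota&\iota&-1-\iota\\
0&-1&-1+\iota&-1-\iota\\
1&1&1-\iota&0
\end{pmatrix}
\quad\mbox{and}\quad
\begin{pmatrix}
1&\bar\omega&\omega&0&0&0&0\\
1&1&1&\bar\omega&\omega&0&0\\
1&0&\omega&\bar\omega&\bar\omega&1&0\\
1&\bar\omega&0&\omega&\omega&1&0\\
\omega&0&\bar\omega&0&\omega&\bar\omega&1\\
\bar\omega&\omega&0&\bar\omega&0&\omega&1\\
1&\omega&\bar\omega&\bar\omega&\omega&1&1
\end{pmatrix}
\]
respectively, where $\iota^2=-1$ and $\bar\omega=\omega^2=\omega+1$. The rows are nonsingular and pairwise perpendicular, and $(*)$ holds.

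The profiles in the first matrix are $1222$, $2221$, $0211$ and $1120$, so $m$ induces $1$ or $(14)(23)$ on the coordinates. The latter would swap the first two rows $v,w$, which is impossible because
\[
\frac{v_1w_2}{v_2w_1}=-1-\iota\ne-1+\iota=\frac{w_4v_3}{w_3v_4}.
\]
In the second matrix, the rows of weight $5$ have zero sets $67$, $27$, $37$, $24$ and $35$. The only nontrivial symmetry of this tree is $(23)(45)$. It would fix the first two rows, contrary to \eqref{e:anti} on the coordinates $2,3$. So in both cases $m$ is diagonal and fixes a point of weight $n$, and hence it is scalar.

For the inductive step, pass to $V\perp\la z\ra$ with $(z,z)=1$, and add $\la z\ra$ to $\cF'$. Put $\Pi=\la e_i,e_j\ra$. In $\cF$, replace $e_i,e_j$ by an orthonormal basis $f_1,f_2,f_3$ of $\Pi\perp\la z\ra$ in which $z$ has weight $3$. The $f_l$ project to three distinct points $p_l$ of $\Pi$. If $q=2$, then $\Pi$ has only one frame. If $q=3$, then $z$ has profile $112$ up to order, so exactly one $p_l$ is nonsingular, and we arrange that it is $\la e_i\ra$. In both cases the set $\{p_1,p_2,p_3\}$ determines $\{\la e_i\ra,\la e_j\ra\}$.

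A nonzero vector of $\Pi$ is perpendicular to at most one $p_l$, so it has weight at least $2$ in the new basis. By $(*)$, every old point of $\cF'$ now has weight at least $4$. Thus $\la z\ra$ is the only point of weight $3$, and $(*)$ holds again. An isometry stabilising both new frames fixes $\la z\ra$ and permutes the $\la f_l\ra$. So it preserves $\Pi$ and both old frames, and it is scalar on $V$. It then fixes $\la f_1\ra$, so it is scalar.
\end{proof}

\begin{thm}\label{t:lu}
Let $G={\rm L}_n^\e(q)$ with $n\geqs3$. Then $b(G,N)=2$, unless $(G,N)=({\rm L}_3(2),7{:}3)$, or $G$ is one of ${\rm U}_3(3)$, ${\rm U}_4(2)$, ${\rm U}_5(2)$, ${\rm U}_6(2)$ and all blocks are $1$-dimensional.
\end{thm}

\begin{proof}
Suppose first that all blocks are $1$-dimensional. In case U, apply Lemma \ref{l:unit}. In case L, let $g$ be a lower unitriangular Jordan block. If $mg=gm'$ with $m,m'$ monomial, then both are diagonal by Lemma \ref{l:tri}, and comparing entries shows that they are scalar.

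Otherwise, apply Proposition \ref{p:star} with $V_0$ a largest block, or Proposition \ref{p:single}. This leaves a single block of dimension $3$ or $4$, and block dimensions $(2,1)$ or $(2,2)$ in case L with $q=2$.

For $(2,1)$, the group $N\cong S_3$ is a Sylow $3$-normaliser of ${\rm L}_3(2)$, so it is conjugate to the monomial group just treated. For $n=4$ we pass to the exterior square. There the torus $(2,2)$ has type $1^+(1^-)^2$, and the single block has type $2^-1^-$ or $2^-1^+$. These are covered by Theorem \ref{t:o}, whose proof does not use the present section.

Finally, let $V$ be a single block with $n=3$ and $q\geqs3$. Then $N=T{:}3$, where $|T|=(q^2+\e q+1)/(3,q-\e)$ is prime to $3$ and the nontrivial elements of $T$ are regular. So $T\cap N^g=1$ for $g\notin N$, and only elements of order $3$ need be counted in Lemma \ref{l:prob}. There are $2|T|$ of them in $N$. They permute the three weight spaces cyclically, so their centralisers in $G$ have order at most $(q+1)^2$. Hence
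\[
\cQ\leqs\frac{2|T|^2(q+1)^2}{|G|}\leqs\frac{2(q^2+q+1)(q+1)}{q^3(q-1)^2}\leqs\frac{104}{108}.\qedhere
\]
\end{proof}

\begin{prop}\label{p:luex}
In the five excluded cases of Theorem \ref{t:lu}, the base size is as in Table \ref{tab:main}.
\end{prop}

\begin{proof}
The group ${\rm L}_3(2)$ acts on the cosets of $7{:}3$ as ${\rm L}_2(7)$ acts on the projective line, so its base size is $3$.

For ${\rm U}_3(3)$ we have $|N|^2=96^2>6048=|G|$. Any nonsingular point of weight $2$ lies in a frame whose other two points have weight $3$. Take such frames through $\la e_1+e_2\ra$ and $\la e_2+e_3\ra$. A monomial matrix fixing both points is scalar, so $b(G,N)=3$.

Next, ${\rm U}_4(2)$ acts on $G/N$ as $\O_5(3)$ acts on singular points \cite{Atlas}. Three points lie in a $3$-dimensional subspace $S$. If $S$ is degenerate, it is fixed pointwise by $r(y,x)\ne1$, where $0\ne y\in S\cap S^\perp$ and $x\in S^\perp\setminus\la y\ra$. Otherwise $S^\perp$ contains vectors $w$ with either nonzero value of $Q$, so some $-r_w$ lies in $\O_5(3)$, and it acts as $-1$ on $S$. Hence $b(G,N)\geqs4$. Now take four singular points spanning a $4$-space of minus type. No two are perpendicular, so an isometry fixing them all is $\pm1$ on this space. Since $-1\notin\O_4^-(3)$, these points form a base.

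Now let $G={\rm U}_n(2)$ with $n\in\{5,6\}$. Consider the frame given by
\[
(1,\omega,\bar\omega,0,0),\ \ (1,\bar\omega,\omega,0,0),\ \ (1,1,1,1,1),\ \ (1,1,1,\omega,\bar\omega),\ \ (1,1,1,\bar\omega,\omega),
\]
together with $e_6$ if $n=6$. Its stabiliser in $M$ preserves the point $\la e_1+e_2+e_3\ra$ and the set of coordinates $\{4,5\}$. As a third frame, take a monomial image of this one for which the corresponding data are $\la e_2+\omega e_3+e_4\ra$ and $\{1,n\}$. An element stabilising all three frames fixes every coordinate other than $2$ and $3$, and by \eqref{e:anti} it fixes these too. So it is diagonal, and it is scalar on $\la e_1,\dots,e_4\ra$. It therefore fixes the third point listed above and its counterpart in the third frame, so it is scalar. Hence $b(G,N)\leqs3$. For $n=5$ equality holds, since $|N|^2=9720^2>|G|$.

For $n=6$, let $\xi$ be the number of transvections in $N\cap N^g$, with $g$ random. The group $G$ has rank $3$ on its $693$ transvections: each commutes with $180$ others and fails to commute with $512$. The subgroup $N$ contains $45$ of them, one for each point of weight $2$, and inside $N$ the corresponding numbers are $18$ and $26$. So
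\[
\mathbb E\,\xi=\frac{45^2}{693}>2.92,\qquad
\mathbb E\,\xi^2=\frac{45^2}{693}\left(1+\frac{18^2}{180}+\frac{26^2}{512}\right)<12.05.
\]
By the Cauchy--Schwarz inequality, $\cQ\geqs2.92^2/12.05>0.7$. A regular orbit of $N$ on $G/N$ would give $1-\cQ\geqs|N|^2/|G|=58320^2/9196830720>0.36$. Hence $b(G,N)=3$.
\end{proof}

\begin{rem}
The pair $({\rm U}_3(3),4^2{:}S_3)$, with $p=3$, should be added to the three counterexamples to Vdovin's conjecture in \cite[Corollary 2]{BT}. Of the $63$ frames, $1+6+24=31$ contain a point of weight at most $2$, and each of these is fixed by the monomial involution reflecting in that point. A further frame is given by the columns of $1+\iota J$, where $J$ is the all-one matrix, and it is fixed by all permutation matrices. An $N$-orbit with stabiliser of odd order has length at least $32$, and there is no room for one. So $|N\cap N^g|$ is always even. This does not affect Theorem \ref{t:main}.
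\end{rem}

\section{Symplectic groups}\label{s:symp}

\begin{thm}\label{t:sp}
If $G={\rm PSp}_n(q)$ with $q$ odd and $n\geqs6$, then $b(G,N)=2$.
\end{thm}

\begin{proof}
Apply Proposition \ref{p:single} if there is one block, and Proposition \ref{p:star} otherwise.
\end{proof}

The other symplectic groups will be treated as orthogonal groups of odd dimension. For this we need two configurations over $\F_2$. Let $\mathcal D$ be the decomposition of a symplectic space into the perpendicular hyperbolic planes $\la e_i,f_i\ra$. The \emph{support} of a vector is the set of indices where it has a nonzero component, and its \emph{weight} is the size of this set. We write $e_{23}=e_2+e_3$, and so on.

\begin{lem}\label{l:sp2}
In ${\rm Sp}_8(2)$, the decomposition $\mathcal D$ and one of its images have trivial joint stabiliser. In ${\rm Sp}_6(2)$, the same holds for $\mathcal D$ and two of its images. In both cases, one of the new planes contains a vector of weight $2$.
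\end{lem}

\begin{proof}
In dimension $8$, take
\[
\la e_{234},f_{14}\ra\perp\la e_{1234},f_{124}\ra\perp\la e_{134},f_{23}\ra\perp\la e_{14},f_{34}\ra.
\]
The nonzero vectors in these planes have weights $(2,3,4)$, $(3,4,4)$, $(2,3,4)$ and $(2,2,3)$. So the joint stabiliser fixes $f_{124}$ and the pair $\{e_{14},f_{34}\}$, and hence every index. It therefore preserves supports, so it fixes $e_{234}$, $f_{14}$, $e_{134}$ and $f_{23}$. Taking components, it fixes every $e_i$ and $f_i$.

In dimension $6$, take $\la e_{123},f_1\ra\perp\la e_{23},f_{12}\ra\perp\la e_3,f_{23}\ra$. The weights are $(1,3,3)$, $(2,2,3)$ and $(1,2,2)$. So the joint stabiliser fixes $f_1$ and $e_3$, then every index, and then $e_2$ and $f_2$. Interchanging the letters $e$ and $f$ gives a third decomposition, which forces $e_1$ and $f_3$ to be fixed as well.
\end{proof}

\section{Orthogonal groups}\label{s:orth}

We are now in case O, and we call a $2$-dimensional block a \emph{plane}. A plane $P$ has a unique frame, so $M_P=I(P)$. We add planes by an induction that alternates between even and odd dimensions.

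A space $Y$ of even dimension, with a frame, is \emph{pointed} if some nonzero singular vector has trivial stabiliser in $M_Y(h)$ for some $h\in\O(Y)$. A space of odd dimension has the form $V=Y\perp\la v\ra$, where $\la v\ra$ is the $1$-dimensional block and $Y$ is the sum of the others. Elements $g_1,\dots,g_l\in\O(V)$ form a \emph{good family} if
\[
\bigcap_iM(g_i)=\{\pm1\}\quad\mbox{and}\quad g_iY\ne Y\mbox{ for some }i.
\]
We call $V$ \emph{good} if it has a good family with $l=1$.

\begin{lem}\label{l:odd}
If $Y$ is pointed, then $Y\perp\la v\ra$ is good, for any value $Q(v)\ne0$.
\end{lem}

\begin{proof}
Let the singular vector $y$ have trivial stabiliser in $M_Y(h)$, and put $r=r(y,v)$. Then $rhY\ne Y$. If $m\in M(rh)$, then $m$ and $m'=r^{-1}mr$ both preserve $Y$ and $\la v\ra$. By Lemma \ref{l:link}, $m=m'\in M(h)$ and one of $\pm m$ fixes $v$ and $y$. So $m=\pm1$.
\end{proof}

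Now let $V'=Y\perp P$, where $Y\ne0$ has even dimension and $P$ is a plane. Fix a nonsingular $u\in P$ and put $V=u^\perp=Y\perp(P\cap u^\perp)$. Restriction identifies the stabiliser of $u$ in $\O(V')$ with $\O(V)$, in every characteristic.

\begin{lem}\label{l:even}
If $g_1,\dots,g_l$ is a good family for $V$, then $\bigcap_iM_{V'}(g_i)=\la-1,r_u\ra$. In particular, this group meets $\O(V')$ in scalars, and $V'$ is pointed if $l=1$.
\end{lem}

\begin{proof}
The point $\la u\ra$ lies in a plane of each of the frames $\cF,g_1\cF,\dots,g_l\cF$. Suppose that another nonsingular point $\la w\ra$ has this property. If $w\perp u$, then $r_w$ fixes $u$ and all the frames, and it is not scalar on $V$. If $w\not\perp u$, then in each frame $w$ lies in the same plane as $u$. Then $g_iP=\la u,w\ra=P$ for all $i$, and so $g_iY=Y$. Either conclusion contradicts the goodness of the family.

So the joint stabiliser fixes $\la u\ra$. It then preserves $V$ and the frames induced on $V$, so it acts there as $\pm1$. Only $1$ and $r_u$ act trivially on $u^\perp$, which proves the first assertion. Neither of $\pm r_u$ lies in $\O(V')$, and any singular vector outside $u^\perp$ has trivial stabiliser in $\la-1,r_u\ra$.
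\end{proof}

We will use two facts about triality, which follow from the list of classes of $W(D_4)$ in \cite{Car}. Some triality automorphism takes a torus of type $(2^+)^2$ to one of type $(1^+)^2(1^-)^2$, and likewise a torus of type $4^+$ to one of type $2^-1^+1^-$.

\begin{prop}\label{p:good}
Let $Y\ne0$ have even dimension. Then $Y\perp\la v\ra$ is good, except possibly when $Y$ has type $(1^-)^m$ and either $m=1$, or $q=2$ and $m\leqs3$.
\end{prop}

\begin{proof}
By Lemmas \ref{l:even} and \ref{l:odd}, the conclusion for $Y$ implies the conclusion for $Y\perp P$, where $P$ is any plane. So there are four cases to consider. In each of them it is enough to show that $Y$ is pointed.

\smallskip
\noindent\emph{Case 1. $Y$ has type $1^+$.} A nonzero singular vector has trivial stabiliser in $I(Y)$.

\smallskip
\noindent\emph{Case 2. $Y$ has no planes.} By Lemma \ref{l:block}(ii) and Proposition \ref{p:star}, $Y$ is pointed unless $q=2$ and $Y$ has type $2^+$ or $(2^+)^2$.

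By Case 1 and Lemmas \ref{l:odd} and \ref{l:even}, the base size in type $(1^+)^2(1^-)^2$ is $2$. By triality the same holds in type $(2^+)^2$. So some $M_Y(h)$ has order at most $2$. Since the singular vectors span $Y$, it follows that $Y$ is pointed.

In type $2^+$ we prove goodness directly. Identify $I(Y\perp\la v\ra)={\rm Sp}_4(2)$ with $S_6$ in such a way that $\O(Y)={\rm Sym}\{1,2,3\}\times{\rm Sym}\{4,5,6\}$. The stabiliser of $Y$ is that of the partition $123\,|\,456$, and we may take $M={\rm Sym}\{1,2,3\}\times{\rm Sym}\{4,5\}$. The conjugate ${\rm Sym}\{1,4,6\}\times{\rm Sym}\{2,5\}$ meets $M$ trivially and belongs to a different partition.

\smallskip
\noindent\emph{Case 3. $Y$ has type $(1^-)^2$ and $q\geqs3$.} Write $Y=U\otimes U$ with $\dim U=2$. Identify the points of $U$ with $\F_q\cup\{\infty\}$, and put $y=u\otimes u$, where $\la u\ra=\infty$. Let $\Delta$ be the set of pairs $\{z,z^q\}$ with $z\in\F_{q^2}\setminus\F_q$. The frames of this type form one $\O(Y)$-orbit, namely $\Delta\times\Delta$, and $I(Y)/\{\pm1\}$ acts on it as a subgroup of ${\rm PGL}_2(q)\wr S_2$.

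Let $\tau$ be $z\mapsto-z$ if $q$ is odd, and $z\mapsto z+1$ if $q$ is even. We may take $\cF=(\delta,\delta)$, where $\tau\delta=\delta$. The stabiliser of $\infty$ and $\delta$ in ${\rm PGL}_2(q)$ is $\la\tau\ra$, so the stabiliser $S$ of $y$ in $M_Y$ embeds in $\la\tau\ra\wr S_2$. We need a frame with trivial stabiliser in $S$.

If $q$ is even, then $\tau$ moves $q(q-2)/2\geqs4$ elements of $\Delta$. Take $(\delta_1,\delta_2)$ with $\delta_1,\delta_2$ in different $\tau$-orbits of length $2$. If $q$ is odd, then $S$ contains neither $(\tau,1)$ nor $(1,\tau)$, because an isometry acting on one tensor factor and fixing $y$ is unipotent. Take $(\delta_1,\delta)$, where $\delta_1=\delta+1$ is moved by $\tau$.

\smallskip
\noindent\emph{Case 4. $Y$ has type $(1^-)^4$ and $q=2$.} Modulo the radical $\la v\ra$, the frames of type $(1^-)^m$ become the decompositions of a symplectic space into perpendicular planes. On $Y$, the form $Q$ is the weight modulo $2$. So a plane of type $1^-$ containing a vector of weight $2$ does not lie in $Y$. Thus Lemma \ref{l:sp2} shows that $Y\perp\la v\ra$ is good.
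\end{proof}

\begin{thm}\label{t:o}
Let $G={\rm P\O}(V)$ be simple with $n\geqs5$, and assume that $V$ is not a single block of dimension $6$. Then $b(G,N)=2$, unless $q=2$, $n\in\{6,7,8\}$ and every block of dimension greater than $1$ has type $1^-$. In these excluded cases, $b(G,N)=3$ if $n=7$ or $8$.
\end{thm}

\begin{proof}
For odd $n$ the first assertion follows from Proposition \ref{p:good}. Let $n$ be even. If there is a plane, write $V=Y\perp P$, choosing $P$ of type $1^-$ if possible. Outside the excluded cases Proposition \ref{p:good} applies to $Y$, and Lemma \ref{l:even} gives $b(G,N)=2$. If there is no plane, then Proposition \ref{p:star} or \ref{p:single} applies, except possibly in types $(2^+)^2$ and $4^+$. Triality reduces these to types with a plane.

Consider the excluded cases with $n=7,8$. Here $(|N|,|G|)$ is $(1296,1451520)$ or $(15552,174182400)$, so $|N|^2>|G|$. As in Case 4 above, Lemma \ref{l:sp2} gives a good family with $l=2$ when $n=7$. So $b(G,N)=3$ for $n=7$, and also for $n=8$ by Lemma \ref{l:even}.
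\end{proof}

\begin{prop}\label{p:l2}
Let $G={\rm L}_2(q)$ with $q\geqs4$. Then $b(G,N)=3$ if $q$ is even and $N=D_{2(q+1)}$, and $b(G,N)=2$ otherwise.
\end{prop}

\begin{proof}
Write $G=\O(Y\perp\la v\ra)$, where $Y$ is a plane and $Q(v)=1$. By Proposition \ref{p:good}, we may assume that $Y$ has type $1^-$.

Let $q$ be even. Any other plane $gY$ meets $Y$ in a nonsingular point $\la w\ra$. The stabiliser of $\la w\ra$ in $N\cong I(Y)$ is $\la r_w\ra$, and $r_w$ preserves both planes. So every two-point stabiliser has order $2$, and $b(G,N)=3$.

Let $q$ be odd, so that $N$ is the stabiliser of $\la v\ra$. For a nonsquare $\nu$, the conic $\alpha^2+\nu\beta^2=1$ has at least $q-1>2$ points. So we can choose $\alpha$, necessarily nonzero, such that $1-\alpha^2$ is a nonsquare. Take $w\in Y$ with $Q(w)=1-\alpha^2$. Then $v'=\alpha v+w$ lies in the $G$-orbit of $v$. An isometry fixing $\la v\ra$ and $\la v'\ra$ is $\pm1$ on $\la v,w\ra$. If it has determinant $1$, it is therefore $1$ or $r_vr_w$, and the latter has nontrivial spinor norm. Hence $b(G,N)=2$.
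\end{proof}

\section{Exceptional groups}\label{s:excep}

Let $\ell$, $\Phi$ and $W$ be the rank, root system and Weyl group of $\bar G$. Write $N=T.R$, where $T=G\cap\bar T$ and $R\leqs W$. An $F$-stable torus of dimension $s$ has at most $(q+1)^s$ fixed points \cite[(2.4)]{Sei}, so $|T|\leqs t=(q+1)^\ell$. For the Suzuki and Ree groups, $q$ is replaced by $\sqrt q$ in these bounds and in Lemma \ref{l:exc}(i). Put $e=(2,q-1)$. If $x\in N$ has image $w\in W$, let $s(x)$ be the rank of $w-1$ in the reflection representation.

\begin{lem}\label{l:exc}
Let $x\in N$ and $s=s(x)$.
\begin{itemize}
\item[(i)] If $x^2=1$, then $Tx$ contains at most $e^{\ell-s}(q+1)^s$ involutions.
\item[(ii)] If $x$ has prime order $r$ and moves $\mu$ roots, then $\dim x^{\bar G}\geqs s+(1-1/r)\mu$.
\item[(iii)] If $x$ is an involution with $s\geqs2$, then $\dim x^{\bar G}\geqs\delta_2$. If $x\notin T$ has odd prime order, then $\dim x^{\bar G}\geqs\delta_3$. Here
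\[
\begin{array}{c|cccccc}
\Phi&G_2&D_4&F_4&E_6&E_7&E_8\\ \hline
\delta_2&8&12&22&32&52&92\\
\delta_3&10&18&30&42&66&114
\end{array}
\]
\end{itemize}
\end{lem}

\begin{proof}
If $ux$ is an involution with $u\in T$, then $x$ inverts $u$. The subgroup of $\bar T$ inverted by $x$ contains the $F$-stable torus $[\bar T,x]$ of dimension $s$. The quotient has exponent at most $2$ and lies in a torus of dimension $\ell-s$. This gives (i).

For (ii), translate the tangent space of $x^{\bar G}$ at $x$ to the identity. It contains the Lie algebra of $[\bar T,x]$ and the image of ${\rm Ad}(x)-1$. Each orbit of $r$ root spaces contributes $r-1$ dimensions to this image.

For (iii), recall that $w$ is a product of $s$ reflections whose roots span the image of $w-1$, and that these roots can be taken orthogonal if $w^2=1$ \cite{Car}. So if $w$ is an involution with $s\geqs2$, its fixed roots are perpendicular to two orthogonal roots. For the six root systems listed, there are at most $0,4,8,12,26,60$ such roots. If $w$ has odd prime order, then the roots in the image of $w-1$ include a system $A_2$, since their reflections do not generate a $2$-group. So $w$ fixes at most $0,0,6,12,30,72$ roots. Now apply (ii).
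\end{proof}

The lower bounds on class sizes stated below are either in \cite[Proposition 2.11]{BTep}, or are read from the centraliser orders in \cite[Chapter 22]{LieS} for unipotent elements and \cite{Lub} for semisimple elements. Numbers of elements in Weyl groups are taken from \cite{Car}. Each of our bounds for $\cQ$ decreases as $q$ increases through values of one parity, so we evaluate it only at the smallest even and odd values.

\begin{prop}\label{p:large}
If $G$ is $F_4(q)$, $E_6^\e(q)$, $E_7(q)$ or $E_8(q)$, then $b(G,N)=2$.
\end{prop}

\begin{proof}
Define $b_1$ and $b_2$ by Table \ref{tab:exc}. Every class of prime order elements has size greater than $b_1$. A class of involutions with $\dim x^{\bar G}\geqs\delta_2$ has size greater than $b_2$. A class of elements of odd prime order with $\dim x^{\bar G}\geqs\delta_3$ has size greater than $q^{\delta_3}/8$.

Let $n_s$ be the number of $w\in W$ such that $w^2=1$ and $w-1$ has rank $s$. By Lemma \ref{l:exc}(i), $N$ has at most $a_2$ involutions, of which at most $a_1$ have $s\leqs1$, where
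\[
a_1=e^\ell+\tfrac12|\Phi|e^{\ell-1}(q+1),\qquad a_2=\sum_sn_se^{\ell-s}(q+1)^s\leqs t\sum_sn_s.
\]
The number $\nu$ in the table is an upper bound for the number of elements of $W$ whose order is $1$ or an odd prime. So $N$ has at most $\nu t$ elements of odd prime order. By Lemma \ref{l:exc}(iii), an involution of $N$ with $\dim x^{\bar G}<\delta_2$ has $s\leqs1$, and an element of odd prime order with $\dim x^{\bar G}<\delta_3$ lies in $T$. So Lemma \ref{l:prob} gives
\begin{equation}\label{e:Q}
\cQ\leqs\frac{a_1^2+t^2/2}{b_1}+\frac{a_2^2}{b_2}+\frac{4(\nu t)^2}{q^{\delta_3}}.
\end{equation}
Upper bounds for this at $q=2$ and $q=3$ are given in the table.

The starred entry needs one adjustment. In $E_6^\e(2)$ the elements of order $5$ lie in classes of size greater than $2^{56}$, so they contribute at most $(3^6|W|)^2/2^{57}<0.01$. For the other primes we may take $\nu=801$, and then \eqref{e:Q} is less than $0.65$.
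\end{proof}

\begin{table}[h]
\[
\begin{array}{lllllcc}\hline
G&b_1&b_2&n_0,n_1,\dots&\nu&q=2&q=3\\ \hline
F_4(q)&q^{16}&q^{22}&1,24,90,24,1&81&0.92&0.02\\
E_6^\e(q)&q^{21}&q^{31}&1,36,270,540,45&5985&0.66^*&0.01\\
E_7(q)&q^{34}&q^{52}&\sum n_s=10208&|W|/2&0.66&0.01\\
E_8(q)&q^{58}&q^{92}&\sum n_s\leqs|W|&|W|/2&0.01&0.01\\ \hline
\end{array}
\]
\caption{Data for \eqref{e:Q}, and the resulting bounds for $\cQ$}\label{tab:exc}
\end{table}

\begin{prop}\label{p:g2}
If $G$ is $G_2(q)$ with $q\geqs3$, or ${}^3D_4(q)$, then $b(G,N)=2$.
\end{prop}

\begin{proof}
Let $G=G_2(q)$. By Lemma \ref{l:exc}(i), $N$ has at most $a=e^2+6e(q+1)+t$ involutions. Their classes have size at least $b$, where $b=q^4(q^4+q^2+1)$ for odd $q$ and $b=q^6-1$ for even $q$. There are at most $3t$ elements of odd prime order in $N$. Those with $\dim x^{\bar G}\geqs10$ lie in classes of size greater than $q^{10}/8$. The others lie in $T$, so they have order $3$ and centraliser ${\rm SL}_3^\pm(q)$, and there are at most $8$ of them. Hence
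\[
\cQ\leqs\frac{a^2}{b}+\frac{32}{q^3(q^3-1)}+\frac{36t^2}{q^{10}},
\]
which is less than $0.83$ for $q=3$ and $q=4$.

Let $G={}^3D_4(q)$. The long root elements have $\dim x^{\bar G}=10$ and form a class of size greater than $(q-1)q^9$. Every other class of prime order elements has size greater than $q^{16}$, and greater than $2q^{16}$ if it is semisimple of odd order. By Lemma \ref{l:exc}(iii), a long root element in $N$ is an involution mapping to a reflection.

By \cite[Table 1.1]{DM}, there are two possibilities. Either $R$ is $D_{12}$ or $2^2$, it contains at most three reflections, and $|T|\leqs(q+1)(q^3+1)$. Or $R$ is ${\rm SL}_2(3)$ or $C_4$, its only involution is $-1$, and $|T|\leqs(q^2+q+1)^2$. Accordingly, $\cQ$ is at most
\[
\frac{9(q+1)^2}{(q-1)q^9}+\frac{(8|T|)^2}{q^{16}}+\frac{e(3|T|)^2}{4q^{16}}
\qquad\mbox{or}\qquad
\frac{(2|T|)^2}{q^{16}}+\frac{e(9|T|)^2}{4q^{16}}.
\]
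Both are less than $0.9$ for $q=2$ and $q=3$.
\end{proof}

\begin{prop}\label{p:ree}
If $G$ is ${}^2B_2(q)$ with $q\geqs8$, ${}^2G_2(q)$ with $q\geqs27$, or ${}^2F_4(q)'$, then $b(G,N)=2$.
\end{prop}

\begin{proof}
In ${}^2B_2(q)$, every nontrivial class has size greater than $(q-1)q^2$. Here $|T|$ is odd and $R$ is a cyclic $2$-group. So $N$ has at most $t$ involutions and at most $t$ elements of odd order, and $\cQ\leqs3t^2/(2(q-1)q^2)<0.73$.

In ${}^2G_2(q)$ we have $|R|\leqs6$, and classes of prime order elements have size greater than $(q-1)q^3$. In ${}^2F_4(q)$ with $q\geqs8$, the corresponding bounds are $96$ and $(q-1)q^{10}$. In both cases Lemma \ref{l:prob}, with a single family, gives $\cQ<0.11$.

Finally, let $G={}^2F_4(2)'$. Its two classes of involutions have sizes $1755$ and $11700$, and its classes of elements of odd prime order have size at least $166400$ \cite{Atlas}. The smallest class has $\dim x^{\bar G}=22$, so by Lemma \ref{l:exc}(ii) none of its elements maps to $-1\in W$. By the list of tori in \cite{Shin}, the normaliser of $\bar T$ in ${}^2F_4(2)$ is $5^2.4S_4$, or $3^2.{\rm GL}_2(3)$, or one of nine groups with at most $36$ involutions and at most $81$ elements of odd order. In the first two cases $R$ has $6$ and $12$ noncentral involutions, lying under at most $5$ and $3$ involutions each. So in Lemma \ref{l:prob} we may take $(a_1,a_2,a_3)=(30,55,225)$ in the first case and $(36,45,81)$ in all others. This gives
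\[
\cQ\leqs\frac{a_1^2}{1755}+\frac{a_2^2}{11700}+\frac{a_3^2}{2\cdot166400}<0.94.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The linear and unitary groups are covered by Theorem \ref{t:lu} and Propositions \ref{p:luex} and \ref{p:l2}. The symplectic groups with $q$ odd and $n\geqs6$ are covered by Theorem \ref{t:sp}. The other symplectic groups, and the orthogonal groups of dimension at least $7$, are covered by Theorem \ref{t:o}; its exceptions in dimensions $7$ and $8$ are the entries ${\rm Sp}_6(2)$ and $\O_8^+(2)$ of Table \ref{tab:main}. Propositions \ref{p:large}--\ref{p:ree} deal with the exceptional groups.
\end{proof}

\end{document}
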